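\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\un}{\mathbf{1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{assum}[lem]{Assumption}

\begin{document}

\title{\textbf{A short proof of localization for vertex reinforced
random walks on $\Z$ with sub-linear weight}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basdevant, Schapira and Singh determined which sub-linear weights, in a
class of regularly varying functions, make the vertex reinforced random
walk on $\Z$ localize, and they estimated the size of the localization
set. We give a short, self-contained proof of their theorem. It uses no
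coupling: the numbers of crossings of consecutive edges are compared
directly, along the trajectory of the walk. The argument also improves
their almost sure lower bound by one site.
\end{abstract}

\medskip
{\small\noindent{\bf A.M.S. Classification.} 60K35; 60G42}

\section{Introduction}

This paper is about the vertex reinforced random walk (VRRW) on $\Z$.
Given a positive weight $w$, this is the nearest neighbour process $X$
such that $X_0=0$ and
$$
\pp\{X_{n+1}=X_n\pm1\mid X_0,\ldots,X_n\}
=\frac{w(Z_n(X_n\pm1))}{w(Z_n(X_n-1))+w(Z_n(X_n+1))},
$$
where $Z_n(x):=\#\{0\le s\le n: X_s=x\}$. The walk \emph{localizes} if it
visits only finitely many sites. We write $R$ for the set of sites that
it visits infinitely often.

The model goes back to Pemantle \cite{P}. For $w(n)=n+1$, Pemantle and
Volkov \cite{PV} showed that the walk localizes a.s., and Tarr\`es
\cite{T1,T2} showed that $|R|=5$ a.s. For weights of order $n^\alpha$
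with $\alpha<1$, Volkov \cite{V} ruled out localization. Basdevant,
Schapira and Singh characterized localization on four sites in
\cite{BSS1}, and Schapira \cite{Sch} later gave necessary conditions and
sufficient conditions towards a characterization for five sites. Larger
localization sets were found in \cite{BSS2}, for weights just below the
linear one. The setting of that paper, which is also ours, is the
following.

\begin{assum}\label{assumw}
The function $w:[0,\infty)\to(0,\infty)$ is continuous and
non-decreasing, and $\ell(x):=x/w(x)$ has two properties:
\begin{itemize}
\item[(i)] as $x\to\infty$, $\ell(x)\to\infty$ and
$\ell(cx)\sim\ell(x)$ for every $c>0$;
\item[(ii)] $\ell$ is non-decreasing on some half-line $[x_0,\infty)$.
\end{itemize}
\end{assum}

Weight sequences are covered through linear interpolation. The function
$W(x):=\int_0^x du/w(u)$ is an increasing homeomorphism of $[0,\infty)$.
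For a non-negative measurable function $f$ and for $\eta\in(0,1)$, set
$$
G(f)(t):=\int_0^t\frac{w(W^{-1}(f(u)))}{w(W^{-1}(u))}\,du,
\qquad
i_\eta:=\inf\{k\ge2: G^{(k-1)}(\eta\Id)\text{ is bounded}\},
$$
where $G^{(k)}$ is the $k$-th iterate of $G$ and
$\inf\emptyset=\infty$. The operator $G$ is monotone, so $i_\eta$ is
non-decreasing in $\eta$. Its left and right limits at $\eta=1/2$ are
denoted by $i_-=i_-(w)$ and $i_+=i_+(w)$.

\begin{theo}\label{main}
Under Assumption \ref{assumw},
\begin{align*}
i_+<\infty\ \Longleftrightarrow\ i_-<\infty
&\ \Longleftrightarrow\ X\text{ localizes with positive probability}\\
&\ \Longleftrightarrow\ X\text{ localizes a.s.}
\end{align*}
When these conditions hold,
\begin{itemize}
\item[(i)] $|R|\ge i_-+3$ almost surely;
\item[(ii)] with positive probability,
$\{-i_-,\ldots,i_-\}\subset R\subset\{-i_+,\ldots,i_+\}$. In particular
$\pp\{2i_-+1\le|R|\le2i_++1\}>0$.
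\end{itemize}
\end{theo}

This is the main theorem of \cite{BSS2} (Theorem 1.3; statement numbers
refer to the arXiv version), except that the bound in (i) reads there
$|R|>i_-+1$. The additional site was obtained for $i_-\in\{2,3\}$ in
\cite[Proposition 1.4]{BSS2}, by a separate argument. We do not settle
the conjecture of \cite{BSS2} that $2i_-+1\le|R|\le2i_++1$ almost surely.

\medskip

To our knowledge, the only earlier proof of the theorem is the original
one. It places a reflected VRRW between two walks with mixed edge and
vertex reinforcement, using monotone couplings from general initial
states. It then analyses these two walks, and returns to $\Z$ by a
symmetrization and a further coupling. None of these steps is needed
here.

Our strategy is as follows. Let $N_n(x)$ be the number of jumps from
$x+1$ to $x$ up to time $n$. From the iterates of $G$ we build functions
$\Phi_k$, which serve as barriers for $N_n(k)$ in terms of $N_n(k-1)$.
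The inequalities $N_n(k)\ge\Phi_k(N_n(k-1))$ propagate by induction on
$k$, along any trajectory on which the usual site martingales are
bounded. The reverse inequalities propagate by induction on \emph{time},
provided that these martingales start with a sufficient bias towards the
origin. Such a bias has a probability that is bounded below, whatever the
walk does on the left. A single estimate therefore gives both almost sure
localization and a trap centred at the origin.

Several ingredients are borrowed. The martingales of Section
\ref{secmart} and the identity behind \eqref{ZY} are due to Tarr\`es
\cite{T1,T2}. The comparison that we make at the end of $R$ in Section
\ref{secproof} is an instance of his P\'olya urn estimates (see also
\cite[Section 3]{Sch}). Applying a one-sided trap at each new site, and
on both sides of the origin, is the scheme used for linear weights in
\cite[Section 2]{T2}, after \cite{PV}. From \cite{BSS2} come the
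recursion \eqref{recursion} and its link with $G$ (here normalized so as
to be exact), the estimate of Lemma \ref{lemW}(c), and the idea of
controlling a site local time by a multiple of an edge local time. We
prove everything that we use, apart from textbook facts. What is new is
the pathwise treatment of Sections \ref{seclower} and \ref{secupper}.

\medskip

Section \ref{secprelim} contains the real analysis and Section
\ref{secmart} the basic relations between local times. The lower and
upper barriers are established in Sections \ref{seclower} and
\ref{secupper}, and the theorem is deduced in Section \ref{secproof}.

\section{Preliminaries: the function $W$ and the barriers}
\label{secprelim}

Multiplying $w$ by $c>0$ does not change the law of $X$. It conjugates
$G$ by the rescaling $f\mapsto cf(\cdot/c)$, which fixes $\eta\Id$, so it
does not change $i_\eta$ either. We therefore assume that $w(0)=1$, so
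that $1/w\le1$. Set $V:=W^{-1}$ and $v:=V'=w\circ V$. Then
$$
G(f)(t)=\int_0^t\frac{v(f(u))}{v(u)}\,du
\qquad\text{and}\qquad G(\Id)=\Id.
$$
A slowly varying function is $o(x^\varepsilon)$ for every
$\varepsilon>0$ \cite[Proposition 1.3.6]{BGT}. Hence
\begin{equation}\label{square}
\sigma^2:=2\sum_{j\ge0}\frac1{w(j)^2}<\infty
\qquad\text{and}\qquad
\int_0^\infty\frac{du}{v(u)}=\int_0^\infty\frac{dx}{w(x)^2}<\infty.
\end{equation}
Since $w$ is monotone and regularly varying with index $1$, we also have
$w((c+o(1))x)\sim c\,w(x)$ as $x\to\infty$, for every $c>0$.

\subsection{Some estimates on $W$ and $G$}

\begin{lem}\label{lemW}
Let $\eta\in(0,1)$.
\begin{itemize}
\item[(a)] $V(\eta t)=o(V(t))$ and $v(\eta t)=o(v(t))$ as $t\to\infty$.
\item[(b)] $1-a/b\le(W(b)-W(a))/\ell(b)$ for all $a\ge0$ and $b>0$.
\item[(c)] $G(\eta\Id)(W(x))=o(\ell(x))$ as $x\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
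(a) Let $\varepsilon>0$. By l'H\^opital's rule,
$W(\varepsilon x)\sim W(x)$. So for large $t$ we have
$\eta t\le W(\varepsilon V(t))$, that is, $V(\eta t)\le\varepsilon V(t)$.
Then $v(\eta t)\le w(\varepsilon V(t))\sim\varepsilon v(t)$.

(b) Since $W$ is concave, $W(b)-W(a)\ge(b-a)/w(b)$.

(c) Put $t:=W(x)$, $L:=\ell(x)$ and $c:=(1-\eta)/2$. By Assumption
\ref{assumw}, if $x$ is large then $\ell\le L$ on $[0,x]$, so that
$(\log V)'=1/(\ell\circ V)\ge1/L$ on $(0,t]$. Since $V$ is convex and
$V(0)=0$, we have $cu\,v(\eta u)\le V((1-c)u)$ and $u\,v(u)\ge V(u)$.
Therefore
$$
\rho(u):=\frac{v(\eta u)}{v(u)}\le\frac{V((1-c)u)}{c\,V(u)}
\le\frac{e^{-cu/L}}{c}\qquad\text{for }0<u\le t.
$$
As $L\to\infty$ and $\rho$ tends to $0$ at infinity by (a), dominated
convergence gives $G(\eta\Id)(t)/L=\int_0^{t/L}\rho(Lz)\,dz\to0$.
\end{proof}

For non-negative non-decreasing functions $f$ and $g$, write $f\ll g$ if
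$f-\varepsilon g$ is bounded above for every $\varepsilon>0$. This
relation is preserved when $f$ or $g$ is multiplied by a positive
constant.

\begin{lem}\label{lemG}
If $f-\eta g$ is bounded above for some $\eta\in(0,1)$, in particular if
$f\ll g$, then $G(f)\ll G(g)$.
\end{lem}

\begin{proof}
If $g$ is bounded, then so is $f$, and $G(f)$ is bounded by
\eqref{square}. Otherwise $f\le\frac{1+\eta}2g$ eventually, so
$v\circ f=o(v\circ g)$ by Lemma \ref{lemW}(a). Divide by $v$ and
integrate.
\end{proof}

\subsection{The barriers $\Phi_k$}

Given $\eta\in(0,1)$, set $\theta:=\eta+1/2$ and
$$
f_0:=\Id,\qquad f_k:=\eta\,\theta^{k-1}G(f_{k-1})\quad(k\ge1),
\qquad m:=\inf\{k: f_k\text{ is bounded}\}.
$$
Note that $f_1=\eta\Id$, so $2\le m\le\infty$. For $k<m$, $f_k$ is an
increasing homeomorphism of $[0,\infty)$. For integers $1\le k\le m$, we
can thus define
$$
\Phi_k:=V\circ f_k\circ f_{k-1}^{-1}\circ W.
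$$
Then $\Phi_k$ is an increasing homeomorphism of $[0,\infty)$ for $k<m$.
If $m<\infty$, then $\Phi_m$ is increasing and bounded.

\begin{prop}\label{propPhi}\
\begin{itemize}
\item[(a)] $i_-\le i_+\le i_-+1$. For $\eta$ close enough to $1/2$, we
have $m=i_-$ if $\eta<1/2$, and $m=i_+$ if $\eta>1/2$.
\item[(b)] $W\circ\Phi_1=\eta W$ and, for $1\le k<m$,
\begin{equation}\label{recursion}
W(\Phi_{k+1}(y))=\theta\int_0^y\frac{du}{w(\Phi_k^{-1}(u))}.
\end{equation}
\item[(c)] As $y\to\infty$, $\Phi_k(y)=o(y)$ for each $k$, and
$W(\Phi_2(\Phi_1(y)))=o(\ell(y))$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $\alpha,\beta\in(0,1)$. Lemma \ref{lemG} gives
$G(\beta\Id)\ll G(\Id)=\Id$, hence $G(\beta\Id)\ll\alpha\Id$, and by
iteration $G^{(k)}(\beta\Id)\ll G^{(k-1)}(\alpha\Id)$ for all $k\ge1$.
Thus $i_\beta\le i_\alpha+1$. It follows that $i_+\le i_-+1$, and that the
monotone map $\eta\mapsto i_\eta$ takes at most two values, so that it is
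constant on an interval on each side of $1/2$. If $\alpha<\eta<\beta$,
the same lemma gives by induction
$$
G^{(k-1)}(\alpha\Id)\ll f_k\ll G^{(k-1)}(\beta\Id)\qquad(k\ge2).
$$
Hence $i_\alpha\le m\le i_\beta$, which proves (a).

(b) The first identity is immediate. In \eqref{recursion}, put
$y=V(f_k(t))$, so that $\Phi_k^{-1}(y)=V(f_{k-1}(t))$. The left side is
$f_{k+1}(t)$. Both sides vanish at $t=0$, and the derivative in $t$ of
the right side is
$$
\theta\,\frac{v(f_k(t))\,f_k'(t)}{v(f_{k-1}(t))}
=\eta\,\theta^k\,\frac{v(f_k(t))}{v(t)}=f_{k+1}'(t).
$$

(c) Lemma \ref{lemW}(a) gives $\Phi_1(y)=o(y)$. Starting from
$f_1=\eta f_0$, Lemma \ref{lemG} gives $f_k\ll f_{k-1}$ for all $k\ge2$.
For $2\le k\le m$ this means that $W\circ\Phi_k=o(W)$, so
$\Phi_k\le\Phi_1$ eventually. Finally
$W\circ\Phi_2\circ\Phi_1=f_2\circ W=\eta\theta\,G(\eta\Id)\circ W$, and
Lemma \ref{lemW}(c) applies.
\end{proof}

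\section{Local times and martingales}\label{secmart}

Recall that $N_n(x)$ counts the jumps from $x+1$ to $x$ among the first
$n$ steps. Following Tarr\`es, define
$$
Y_n^\pm(x):=\sum_{s=0}^{n-1}
\frac{\un_{\{X_s=x,\;X_{s+1}=x\pm1\}}}{w(Z_s(x\pm1))},
\qquad M_n(x):=Y_n^+(x)-Y_n^-(x).
$$
The transition rule shows at once that $M(x)$ is a martingale. Each jump
to a site increases its local time, so along every path the squared
increments of $M(x)$ sum to at most $\sigma^2$. Hence $M(x)$ is bounded
in $L^2$, and
\begin{equation}\label{bounded}
\text{almost surely,}\qquad \sup_n|M_n(x)|<\infty
\quad\text{for all }x\in\Z.
\end{equation}

We shall compare sums with integrals through the inequalities
$\int_0^Nh\le\sum_{j<N}h(j)$ and $\sum_{j\le N}h(j)\le1+\int_0^Nh$, valid
for non-increasing $h:[0,\infty)\to(0,1]$. Here and below, such sums
start at $j=0$.

\begin{lem}
For every nearest neighbour path started at $0$, and all $n$ and $x$,
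\begin{gather}
Z_n(x)=N_n(x-1)+N_n(x)+\un_{\{X_n\ge x\}}-\un_{\{x<0\}},\label{ZN}\\
W(Z_n(x))\le Y_n^+(x-1)+Y_n^-(x+1)+1,\label{ZY}\\
\max\big(Y_n^+(x),\,Y_n^-(x+1)\big)\le W(N_n(x))+1.\label{YN}
\end{gather}
\end{lem}

\begin{proof}
Jumps across an edge alternate in direction, so there are
$N_n(x-1)+\un_{\{X_n\ge x\}}-\un_{\{x\le0\}}$ jumps from $x-1$ to $x$.
Adding $N_n(x)$, and the initial visit if $x=0$, gives \eqref{ZN}.
Next, $Y_n^+(x-1)+Y_n^-(x+1)$ is the sum of $1/w(j)$ over
$Z_0(x)\le j<Z_n(x)$, which gives \eqref{ZY}. Finally, each of $Y_n^+(x)$
and $Y_n^-(x+1)$ is a sum of at most $N_n(x)+1$ terms $1/w(j)$ with
distinct integers $j\ge0$, which gives \eqref{YN}.
\end{proof}

We shall also estimate $Y^-$ term by term. If $s_j$ is the time at which
the $(j+1)$-th jump from $x+1$ to $x$ starts, then
\begin{equation}\label{terms}
Y_n^-(x+1)=\sum_{j<N_n(x)}\frac1{w(Z_{s_j}(x))},
\qquad\text{with }s_j<n\text{ and }N_{s_j}(x)=j.
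\end{equation}

\section{The lower barrier}\label{seclower}

\begin{prop}\label{lower}
Almost surely, the following holds for every $x\in\Z$. If
$N_n(x)\to\infty$ and $\limsup N_n(x-1)/N_n(x)\le1$, then $x+k\in R$ for
every integer $0\le k\le i_-$.
\end{prop}

\begin{proof}
Choose $\eta<1/2$ such that $m=i_-$, and note that $\theta<1$. Fix a path
satisfying \eqref{bounded}. We write the proof for $x=0$; in general, add
$x$ to every site. By \eqref{YN} and \eqref{bounded}, for each $k$,
\begin{equation}\label{NfromY}
W(N_n(k))\ge Y_n^+(k)-1\ge Y_n^-(k)-O(1).
\end{equation}
We show by induction on $1\le k<m$ that
\begin{equation}\label{above}
N_n(k)\to\infty\qquad\text{and}\qquad
N_n(k)\ge\Phi_k(N_n(k-1))\quad\text{for large }n.
\end{equation}
This suffices, since $N_n(k)\to\infty$ implies that $k$ and $k+1$ belong
to $R$.

By \eqref{ZN} and the hypothesis, $Z_n(0)\le(2+o(1))N_n(0)$. Thus
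\eqref{terms} gives
$$
Y_n^-(1)\ge(1/2-o(1))\,W(N_n(0)).
$$
As $\eta<1/2$ and $W\circ\Phi_1=\eta W$, \eqref{NfromY} yields
\eqref{above} for $k=1$.

Suppose that \eqref{above} holds for $k$, and that $k+1<m$. Since
$\Phi_k(y)=o(y)$, for large $n$ we have
$$
Z_n(k)\le\Phi_k^{-1}(N_n(k))+N_n(k)+1=(1+o(1))\,\Phi_k^{-1}(N_n(k)).
$$
The integral in \eqref{recursion} diverges as $y\to\infty$, because
$k+1<m$. Therefore \eqref{terms} gives
$$
Y_n^-(k+1)\ge(1-o(1))\int_0^{N_n(k)}\frac{du}{w(\Phi_k^{-1}(u))}
=\frac{1-o(1)}{\theta}\,W(\Phi_{k+1}(N_n(k))).
$$
As $\theta<1$, \eqref{NfromY} yields \eqref{above} for $k+1$.
\end{proof}

\section{The upper barrier}\label{secupper}

In this section we assume that $i_+<\infty$, and we fix $\eta>1/2$ such
that $m=i_+$. Now $1<\theta<2\eta$. Set
$$
\lambda:=\sigma\sqrt{4m+2}\qquad\text{and}\qquad
\delta(y):=\frac{\lambda+3+W(\Phi_2(\Phi_1(y)))}{\ell(y)}\quad(y>0).
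$$
By Proposition \ref{propPhi}(c), $\delta(y)\to0$ as $y\to\infty$. Since
$\theta/\eta<2$ and $\Phi_k(y)=o(y)$, we can choose an integer
$D\ge1+\sup W\circ\Phi_m$ such that, for all $y\ge D$ and $1\le k\le m$,
\begin{equation}\label{choiceD}
\delta(y)\le1,\qquad
w\big((2-\delta(y))\,y\big)\ge\frac\theta\eta\,w(y),\qquad
\Phi_k(y)\le(\theta-1)\,y.
\end{equation}
For $x\ge0$, let $\kE_x$ be the event that, for all $n\ge0$ and
$1\le k\le m$,
\begin{equation}\label{defE}
Y_n^+(x)\le Y_n^-(x)+\lambda\qquad\text{and}\qquad
Y_n^+(x+k)\le\big(Y_n^-(x+k)-D\big)_+.
\end{equation}

\subsection{The walk is trapped on $\kE_x$}

\begin{prop}\label{upper}
Let $x\ge0$. On $\kE_x$, the walk never visits $x+m+1$. If moreover
$N_n(x)\to\infty$, then $\liminf N_n(x-1)/N_n(x)\ge1$.
\end{prop}

\begin{proof}
The argument is deterministic. Again we write it for $x=0$; in general,
add $x$ to every site. We show by induction on $n$ that
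\begin{equation}\label{below}
N_n(k)\le\Phi_k(N_n(k-1))\qquad\text{for }1\le k\le m.
\end{equation}
This is clear for $n=0$. Assume that it holds at all times $s<n$.

\medskip\noindent\emph{Step 1: the sites $2,\ldots,m$.}
Let $2\le k\le m$. For $s<n$, \eqref{ZN} and \eqref{below} give
$Z_s(k-1)\ge N_s(k-2)\ge\Phi_{k-1}^{-1}(N_s(k-1))$. By \eqref{terms} and
\eqref{recursion},
\begin{equation}\label{step1}
Y_s^-(k)\le1+\theta^{-1}W(\Phi_k(N_s(k-1)))\qquad\text{for all }s\le n.
\end{equation}
In particular $Y_n^-(m)\le D$, so $Y_n^+(m)=0$ by \eqref{defE}. Thus
$m+1$ has not been visited up to time $n$, and \eqref{below} holds for
$k=m$.

\medskip\noindent\emph{Step 2: the site $1$.}
Let $s<n$. Using \eqref{ZY}, and then \eqref{defE}, \eqref{YN},
\eqref{step1} and $N_s(1)\le\Phi_1(N_s(0))$, we get
\begin{align*}
W(N_s(0))\le W(Z_s(1))&\le Y_s^+(0)+Y_s^-(2)+1\\
&\le W(N_s(-1))+\lambda+3+W(\Phi_2(\Phi_1(N_s(0)))).
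\end{align*}
By Lemma \ref{lemW}(b), whenever $N_s(0)\ge1$,
\begin{equation}\label{balance}
N_s(-1)\ge\big(1-\delta(N_s(0))\big)N_s(0).
\end{equation}
Since $Z_s(0)\ge N_s(-1)+N_s(0)$, it follows from \eqref{choiceD} that
$w(Z_s(0))\ge(\theta/\eta)\,w(N_s(0))$ as soon as $N_s(0)\ge D$. Bounding
each of the first $D$ terms in \eqref{terms} by $1$, we obtain
$$
Y_n^-(1)\le D+\frac\eta\theta\,W(N_n(0))
=D+\theta^{-1}W(\Phi_1(N_n(0))).
$$
Together with \eqref{step1} and \eqref{defE}, this shows that
\begin{equation}\label{step2}
Y_n^+(k)\le\theta^{-1}W(\Phi_k(N_n(k-1)))\qquad\text{for }1\le k\le m.
\end{equation}

\medskip\noindent\emph{Step 3: from $Y^+$ back to $N$.}
Let $1\le k<m$ and $s<n$. We claim that $N_s(k+1)\le(\theta-1)N_s(k)$.
Indeed, if $N_s(k+1)>0$ then $Y_s^+(k+1)>0$, so \eqref{defE} forces
$N_s(k)\ge Y_s^-(k+1)>D$, and the claim follows from \eqref{below} and
\eqref{choiceD}.

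For $j<N_n(k)$, the $(j+1)$-th jump from $k$ to $k+1$ starts at a time
$s<n$ at which $N_s(k)=j$. By \eqref{ZN} and the claim,
$Z_s(k+1)=j+N_s(k+1)\le\theta j$ at that time. Hence
$$
Y_n^+(k)\ge\sum_{j<N_n(k)}\frac1{w(\theta j)}
\ge\theta^{-1}W(\theta N_n(k))\ge\theta^{-1}W(N_n(k)).
$$
Comparing with \eqref{step2} gives \eqref{below} for $1\le k<m$, which
completes the induction.

The conclusion of Step 1 and the inequality \eqref{balance} therefore
hold at all times. They give the two assertions of the proposition.
\end{proof}

\subsection{The probability of $\kE_x$}

Let $\tau_x$ be the hitting time of $x$, and let $\kE_0'$ be the event
that the mirror image $-X$ satisfies $\kE_0$.

\begin{prop}\label{proba}
There is $c>0$ such that $\pp\{\kE_x\mid\tau_x<\infty\}\ge c$ for all
$x\ge0$. Moreover $\pp\{\kE_0\cap\kE_0'\}>0$.
\end{prop}

\begin{proof}
Fix the path up to time $\tau_x$, and let $\pp'$ be the corresponding
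conditional law. At that time $Y^\pm(y)=0$ for all $y\ge x$. Let $\qq$ be
the law of the walk that starts with the same path and then follows the
VRRW rule, with one exception: at a site $y\in\{x+1,\ldots,x+m\}$, it is
\emph{forced} to step to the left as long as $Y^-(y)<D+\lambda$.

When a step from $y$ is forced, $y+1$ has not yet been visited. Under
$\pp'$ this step therefore has probability $(1+a)^{-1}\ge e^{-a}$, where
$a=1/w(Z_s(y-1))\le1$ is the increment that it gives to $Y^-(y)$. The
increments of the forced steps from $y$ add up to at most $D+\lambda+1$.
So every finite path is at least $c_0:=e^{-m(D+\lambda+1)}$ times as
likely under $\pp'$ as under $\qq$. Since $\kE_x$ is a decreasing
intersection of events that depend on finitely many steps,
$\pp'\{\kE_x\}\ge c_0\,\qq\{\kE_x\}$.

For $x\le y\le x+m$, let $M'(y)$ be the sum of the increments of $M(y)$
over the unforced steps. Under $\qq$, it is a martingale started at $0$
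whose second moment is at most $\sigma^2$. By Doob's maximal inequality,
$$
\qq\Big\{\sup_n|M_n'(y)|\le\lambda\ \text{ for all }x\le y\le x+m\Big\}
\ge1-\frac{(m+1)\sigma^2}{\lambda^2}\ge\frac12.
$$
On this event, \eqref{defE} holds $\qq$-a.s. Indeed $M(x)=M'(x)$. For
$x<y\le x+m$, we have $Y_n^+(y)=0$ until the forcing at $y$ has ended,
and afterwards $M_n(y)\le M_n'(y)-D-\lambda\le-D$. This proves the first
assertion with $c=c_0/2$.

For the second one, take $x=0$ and also force the walk to step to the
right at each site $y\in\{-m,\ldots,-1\}$ as long as $Y^+(y)<D+\lambda$.
The same argument applies, with $c_0^2$ in place of $c_0$ and with $2m+1$
martingales. Since $(2m+1)\sigma^2/\lambda^2=1/2$, it gives
$\pp\{\kE_0\cap\kE_0'\}\ge c_0^2/2$.
\end{proof}

\section{The VRRW $X$: proof of Theorem \ref{main}}\label{secproof}

By Proposition \ref{propPhi}(a), $i_-$ is finite if and only if $i_+$ is.

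\medskip\noindent\emph{If $i_+<\infty$, the walk localizes a.s.}
Propositions \ref{upper} and \ref{proba} give
$$
\pp\{\tau_{x+i_++1}<\infty\}\le(1-c)\,\pp\{\tau_x<\infty\}
\qquad\text{for all }x\ge0.
$$
Hence $\sup_nX_n<\infty$ a.s. By symmetry, $\inf_nX_n>-\infty$ a.s.

\medskip\noindent\emph{The converse, and assertion (i).}
We argue almost surely on the event that $X$ localizes. Then $R$ is a
finite interval with at least two sites; let $a:=\min R$. There are
finitely many jumps from $a$ to $a-1$, so $Y^-(a)$ is bounded, and so is
$Y^+(a)$ by \eqref{bounded}. By \eqref{ZY}, \eqref{bounded} and
\eqref{YN},
$$
W(Z_n(a+1))\le Y_n^-(a+2)+O(1)\le Y_n^+(a+2)+O(1)
\le W(N_n(a+2))+O(1).
$$
As $Z_n(a+1)\to\infty$, this shows that $N_n(a+2)\to\infty$. Since
$\ell\to\infty$, Lemma \ref{lemW}(b) also gives
$\liminf N_n(a+2)/Z_n(a+1)\ge1$. Now $N_n(a+1)\le Z_n(a+1)$, so
Proposition \ref{lower} applies with $x=a+2$. As $R$ is finite, we
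conclude that $i_-<\infty$ and that $\{a,\ldots,a+2+i_-\}\subset R$. This
completes the proof of the equivalences, and proves (i).

\medskip\noindent\emph{Assertion (ii).}
We argue almost surely on $\kE_0\cap\kE_0'$, which has positive
probability by Proposition \ref{proba}. Proposition \ref{upper}, applied
to $X$ and to $-X$, shows that the walk stays in $\{-i_+,\ldots,i_+\}$.
By (i), the interval $R$ has more than $i_+$ sites, so it contains $0$.
Hence at least one of $N_n(0)$ and $N_n(-1)$ tends to infinity. Replacing
$X$ by $-X$ exchanges these two quantities, up to an error of at most
$1$. The second assertion of Proposition \ref{upper}, for $X$ and for
$-X$, therefore shows that both tend to infinity and that their ratio
tends to $1$. Proposition \ref{lower}, applied at $x=0$ to $X$ and to
$-X$, now gives $\{-i_-,\ldots,i_-\}\subset R$. \qed

\end{document}
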